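\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\img}{\mathbf{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\qic}{q_{\mathrm{ic}}}
\newcommand{\ptc}{p_{\mathrm{tc}}}
\newcommand{\cic}{c_{\mathrm{ic}}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\qfn}{\mathsf{q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\til}{\widetilde}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Weak noise theory beyond decaying initial conditions]{Integrability in the weak noise theory\\ beyond decaying initial conditions}
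\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the variational problem that governs the weak-noise large deviations of the Stochastic Heat Equation on a time interval $[0,T]$. Tsai expressed its minimizers through Fredholm determinants when the initial condition decays super-exponentially. We prove these formulas for every initial condition that grows at most like $e^{cx^2}$ with $c<1/(4T)$. The kernels are given by explicit series, which can diverge once $c>1/(4T)$. We also derive a closed equation for the propagator. As applications, we solve the problem explicitly for the flat initial condition, prove the dynamical phase transition for the Brownian initial condition with its exact critical height, and prove Tsai's conjecture that the two-delta problem has exactly two minimizers in the upper tail.
\end{abstract}
\maketitle

\section{Introduction}

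When $\varepsilon$ is small, the Stochastic Heat Equation (SHE) $\partial_tZ=\frac12\partial_{xx}Z+\sqrt{\varepsilon}\,\eta Z$ reaches an atypical value by letting the noise imitate the cheapest deterministic forcing that leads to this value. This is the content of the Freidlin--Wentzell Large Deviation Principle (LDP) of Lin and Tsai \cite{LT21}. The study of the cheapest forcing, for the SHE or for the Kardar--Parisi--Zhang (KPZ) equation solved by $\log Z$, is known in physics as the weak noise theory.

The Euler--Lagrange equations of this theory form an integrable system of imaginary-time Nonlinear Schr\"odinger (NLS) equations. This was noticed in \cite{JKM16}, and Krajenbrink and Le Doussal \cite{KLD21,KLD22} used it to derive Fredholm determinant formulas at a physics level of rigor. Tsai \cite[Theorem 2.3]{Tsai} proved such formulas for every minimizer, provided that the initial condition decays faster than any exponential. This hypothesis makes the scattering coefficients entire. It excludes the flat, wedge, and Brownian initial conditions, and the extension to other initial conditions was left open there.

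Our main result removes the hypothesis. Theorem~\ref{t.formula} gives the formulas for all initial measures that grow at most like $e^{cx^2}$ with $c<1/(4T)$, and for all finite-point terminal conditions. No limit at infinity is assumed, so the usual scattering coefficients need not exist. We replace the scattering transform by a series of integrals over zigzag sequences in real space. The constant $1/(4T)$ is sharp for the convergence of this series. Theorem~\ref{t.closed} complements the formulas with a closed equation that ties the data at time $0$ to the data at time $T$.

We give three applications. Theorem~\ref{t.flat} solves the flat problem, whose rate function and minimizer were predicted in \cite{SM18,KLD22}. Theorem~\ref{t.brownian} proves the symmetry breaking for the Brownian initial condition found in \cite{JKM16}, with the critical height predicted in \cite{KLD17} and the order parameter conjectured in \cite{KLD22}. Theorem~\ref{t.two} proves \cite[Conjecture 2.10]{Tsai}. In each case, the main difficulty is to select the correct solution of a scalar factorization problem. The positivity of the heat flow is our main tool for this. In passing, it also verifies the assumption on the poles made in \cite{Tsai}; see Remark~\ref{r.poles}.

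Let us mention the origins of the tools. The zigzag series is a real-space form of the multiple-reflection series of Bremmer \cite{Bre51}, and the Marchenko equations that invert it are classical \cite{AKNS}. Our treatment of the determinant follows \cite{KLD21,Tsai}. Theorem~\ref{t.closed} rests on the Lax operator of the constrained Kadomtsev--Petviashvili hierarchy \cite{KSS91}. For special initial conditions, closed equations of Wiener--Hopf type appear in \cite{KLD21} and, for the exclusion process, in \cite{GPRIB}. A macroscopic form of the two-delta symmetry breaking, which concerns limit shapes and not the number of minimizers, is discussed in \cite{LT23}.

\subsection*{Outline}
Section~\ref{s.results} states the results. Section~\ref{s.NLS} derives the NLS equations. Sections~\ref{s.formula} and~\ref{s.closed} prove the main result. Section~\ref{s.flat} treats the flat and Brownian initial conditions, and Section~\ref{s.two} treats two deltas.

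\section{Results and discussions}\label{s.results}

\subsection{The variational problem}
Fix $T\in(0,\infty)$, and let $k_t(x):=e^{-x^2/(2t)}/\sqrt{2\pi t}$. For $w\in L^2:=L^2([0,T]\times\R)$, the propagator of $\partial_t-\frac12\partial_{xx}-w$ is
\[
\KK(s,y;t,x):=k_{t-s}(x-y)\,\mathbb E\Big[\exp\int_s^tw(r,B_r)\,\d r\Big],\qquad K(x,y):=\KK(0,y;T,x),
\]
where $B$ is the Brownian bridge from $(s,y)$ to $(t,x)$. The initial condition $\qic$ is any nonzero positive measure with
\begin{equation}\label{e.cic}
\cic:=\inf\Big\{c>0:\int e^{-cx^2}\qic(\d x)<\infty\Big\}<\frac1{2T}.
\end{equation}
When $\cic>1/(2T)$, the heat equation itself blows up before time $T$. All initial conditions in \cite{Tsai} have $\cic=0$. Set $\qfn[w](t,x):=\int\KK(0,y;t,x)\qic(\d y)$. Given finitely many distinct points $\xi_i$ and numbers $\alpha_i$, we consider
\begin{equation}\label{e.min}
\inf\big\{\tfrac12\norm{w}_2^2:\ \qfn[w](T,\xi_i)=e^{\alpha_i}\text{ for all }i\big\}.
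\end{equation}

Let $\ptc=\sum_i\gamma_i\delta_{\xi_i}$ with $\gamma_i\in\R$. We call $(p,q)$ a \textbf{solution} with data $(\qic,\ptc)$ if, for some $w\in L^2$,
\[
q=\qfn[w],\qquad p(t,x)=\sum_i\gamma_i\KK(t,x;T,\xi_i),\qquad w=pq.
\]
We put $q(0):=\qic$ and $p(T):=\ptc$. The following extends \cite[Theorem 2.1]{Tsai} to the class \eqref{e.cic}.

\begin{prop}\label{p.NLS}
The problem \eqref{e.min} has a minimizer, and every minimizer is of the form $w=pq$ for a solution $(p,q)$. Every solution is smooth on $(0,T)\times\R$ and satisfies
\begin{equation}\label{e.NLS}
\partial_tq=\tfrac12\partial_{xx}q+pq^2,\qquad -\partial_tp=\tfrac12\partial_{xx}p+p^2q.
\end{equation}
\end{prop}

\subsection{Main result}
Fix a solution. For $t\in[0,T]$ and $N\ge0$, define the signed measure $\rho_N(t)$ by
\begin{equation}\label{e.zigzag}
\int\phi\,\d\rho_N(t):=\int_{y_0<y_1>y_2<\cdots>y_{2N}}\phi(y_0-y_1+\cdots+y_{2N})\,q(t,\d y_0)\,p(t,\d y_1)\cdots q(t,\d y_{2N}).
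\end{equation}
Thus $q$ sits at the valleys of a zigzag and $p$ at its peaks. Define $\til\rho_N(t)$ by exchanging $p$ and $q$, and set
\[
\rho:=\sum_{N\ge0}\rho_N,\qquad\til\rho:=\sum_{N\ge0}\til\rho_N.
\]
When $\rho(t)$ has a density, write, for $s\ge0$,
\[
\rho_{t,x}(s):=\rho(t,x+s),\qquad(H_{t,x}f)(s):=\int_0^\infty\rho(t,x+s+u)f(u)\,\d u,
\]
and define $\til\rho_{t,x}$ and $\til H_{t,x}$ likewise. Given $c>0$, let $\HH_\pm:=L^2((0,\infty),e^{\pm2cs^2}\d s)$.

\begin{thm}\label{t.formula}
Let $(p,q)$ be any solution with $\cic<1/(4T)$.
\begin{enumerate}[leftmargin=22pt,label=(\alph*)]
\item The two series converge locally in total variation and are vaguely continuous in $t\in[0,T]$. On $(0,T)\times\R$ they are smooth functions with $\partial_t\rho=\frac12\partial_{xx}\rho$ and $-\partial_t\til\rho=\frac12\partial_{xx}\til\rho$.
\item For each $t\in(0,T)$ there is $c>0$ such that the following holds for all $x$. The operators $H=H_{t,x}:\HH_+\to\HH_-$ and $\til H=\til H_{t,x}:\HH_-\to\HH_+$ are Hilbert--Schmidt, $\det(1+H\til H)>0$, and
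\begin{gather*}
q(t,x)=\big[(1+H\til H)^{-1}\rho_{t,x}\big](0),\qquad p(t,x)=\big[(1+\til HH)^{-1}\til\rho_{t,x}\big](0),\\
w(t,x)=\partial_{xx}\log\det(1+H_{t,x}\til H_{t,x}).
\end{gather*}
The functions in brackets are continuous on $[0,\infty)$.
\item Among all solutions with $\cic<1/(4T)$, the solution is determined by the pair $(\qic,p(0))$. It is also determined by the pair $(q(T),\ptc)$.
\end{enumerate}
The constant $1/(4T)$ cannot be increased. If $\qic=e^{c_0x^2}\d x$ with $1/(4T)<c_0<1/(2T)$, there are minimizers for which $\til\rho_1(t)\equiv+\infty$ for all $t<T-1/(4c_0)$.
\end{thm}

For super-exponentially decaying $\qic$, Part (b) is the formula of \cite[Theorem 2.3]{Tsai} written with Hankel operators. There, $\rho$ and $-\til\rho$ appear as Fourier transforms of the reflection coefficients. We do not use this identification.

The second part of the main result is an equation that involves only $K$ and the data.

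\begin{thm}\label{t.closed}
For every solution, set
\[
\Theta(x,y):=\iint K(x,y')K(x',y)\big(\ind_{x<x'}-\ind_{y'<y}\big)\,\ptc(\d x')\,\qic(\d y').
\]
Then $(\partial_x+\partial_y)K=\Theta$ in distributions. Moreover, for all $x,y\in\R$ and $s>0$,
\begin{equation}\label{e.closed}
K(x+s,y+s)=K(x,y)+\int_0^s\Theta(x+u,y+u)\,\d u,
\end{equation}
and the left side tends to $k_T(x-y)$ as $s\to\infty$.
\end{thm}

\subsection{Application to the flat and Brownian initial conditions}
In all applications there is one terminal point $\xi_1=0$, and we write $\alpha=\alpha_1$ and $\gamma=\gamma_1$. For parameters $\sigma,\tau>0$ and for $\Re z>0$, set
\begin{equation}\label{e.psi}
\psi(\eta):=\log\big(1+\sigma\eta^{-2}e^{-\tau\eta^2}\big),\qquad
\varphi(z):=\int_\R\frac{\psi(\eta)}{z-\img\eta}\frac{\d\eta}{2\pi},\qquad
R_j:=\int_\R\eta^j\psi(\eta)\frac{\d\eta}{2\pi}.
\end{equation}
For $u\ge0$, set
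\[
\mathsf E(u):=e^{u/2}\Big(2-\int_\R\log\big(1+v^{-2}e^{-u(1+v^2)}\big)\frac{\d v}{2\pi}\Big).
\]
This function increases strictly from $1$ to $\infty$. The substitutions $\eta=\kappa v$ and $\eta=\sqrt\sigma v$ show that
\begin{equation}\label{e.E}
2\kappa-R_0=\sqrt\sigma\,\mathsf E(\tau\kappa^2)\quad\text{when }\sigma=\kappa^2e^{-\tau\kappa^2},\ \kappa>0,
\end{equation}
and that $R_0/\sqrt\sigma$ decreases strictly from $1$ to $0$ as $\sigma$ increases.

\begin{thm}\label{t.flat}
Let $\qic=\d x$ and $\alpha\neq0$, and take $(\sigma,\tau)=(\gamma^2,T)$ with the following $\gamma$.
\begin{itemize}[leftmargin=22pt]
\item If $\alpha<0$, let $\kappa:=0$ and define $\gamma<0$ by $R_0=|\gamma|e^\alpha$.
\item If $\alpha>0$, define $\kappa>0$ by $\mathsf E(T\kappa^2)=e^\alpha$ and let $\gamma:=\kappa e^{-T\kappa^2/2}$.
\end{itemize}
The minimum in \eqref{e.min} equals $T(\frac23\kappa^3+R_2)$. The minimizer is unique and is given by Theorem~\ref{t.formula} with
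\[
\til\rho(t,x)=\int\frac{\gamma e^{-zx+z^2(T-t)/2}}{\mathsf a(z)}\frac{\d z}{2\pi\img},\qquad
\rho(t,x)=1+\int\frac{\gamma e^{-zx+z^2(T+t)/2}}{z^2\,\mathsf a(z)}\frac{\d z}{2\pi\img},
\]
where $\mathsf a(z):=\frac{z-\kappa}{z+\kappa}e^{\varphi(z)}$ and the integrals run upward along the line $\Re z=\kappa+1$.
\end{thm}

For the Brownian initial condition, the initial profile has a cost of its own. The variational problem of \cite{JKM16} reads, in our normalization,
\begin{equation}\label{e.minB}
\inf\Big\{\tfrac12\norm{w}_2^2+\tfrac12\int_\R(h')^2\,\d y:\ h(0)=0,\ \int_\R K(0,y)e^{h(y)}\d y=e^\alpha\Big\}.
\end{equation}
Take $\tau=T/2$, and consider the following equations for $\kappa,\kappa',\sigma>0$:
\begin{equation}\label{e.pair}
\kappa^2e^{-\tau\kappa^2}=\kappa'^2e^{-\tau\kappa'^2}=\sigma,\qquad\kappa+\kappa'-R_0=\sqrt\sigma\,e^{\alpha/2}.
\end{equation}

\begin{thm}\label{t.brownian}
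Let $\alpha_{\mathrm B}:=2\log\mathsf E(1)\approx1.853$.
\begin{enumerate}[leftmargin=22pt,label=(\alph*)]
\item If $0<\alpha\le\alpha_{\mathrm B}$, then \eqref{e.pair} has exactly one solution, and it has $\kappa=\kappa'$. The problem \eqref{e.minB} has a unique minimizer, which is even in space.
\item If $\alpha>\alpha_{\mathrm B}$, then \eqref{e.pair} has exactly one solution with $\kappa<\kappa'$. The problem \eqref{e.minB} has exactly two minimizers. They are mirror images, and $|h(+\infty)-h(-\infty)|=2\log(\kappa'/\kappa)$.
\end{enumerate}
In both cases the minimum equals $T(\frac13\kappa^3+\frac13\kappa'^3+R_2)$.
\end{thm}

\subsection{Application to two deltas}
The last result is \cite[Conjecture 2.10]{Tsai}.

\begin{thm}\label{t.two}
Let $\zeta>0$ and $\qic=\delta_{-\zeta}+\delta_\zeta$. There is $\alpha_{\mathrm c}=\alpha_{\mathrm c}(T,\zeta)$ such that, for every $\alpha>\alpha_{\mathrm c}$, the problem \eqref{e.min} has exactly two minimizers. They are exchanged by $x\mapsto-x$.
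\end{thm}

Here we do not have explicit kernels, and we do not identify the smallest possible $\alpha_{\mathrm c}$.

\subsection{Notation and basic bounds}
Functions on $[0,\infty)$ are extended by zero. We write $\check f(s):=f(-s)$, $\hat f(z):=\int e^{-zs}f(s)\,\d s$, $\delta:=\delta_0$, and $x_\pm:=\max(\pm x,0)$. Constants $C$ may change from line to line. Except in Section~\ref{s.two}, they may depend on the solution.

Expanding the exponential gives $\KK/k=1+\sum_{n\ge1}\ip{\beta_n,w^{\otimes n}}$, where $\beta_n$ is the joint density of the bridge at $n$ ordered times. The supremum of $\beta_n$ over space, integrated over these times, is the Dirichlet integral
\[
c_n=\sqrt\pi\,((t-s)/2)^{n/2}/\Gamma((n+1)/2).
\]
Hence $\norm{\beta_n}_2^2\le c_n$ and $|\ip{\beta_n,w^{\otimes n}}|\le c_n\sup_r\norm{w(r)}_{L^1(\R)}^n$. Together with the inequalities of Jensen and H\"older, this gives the first three of the following standard facts.
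\begin{enumerate}[leftmargin=32pt,label=(K\arabic*)]
\item\label{K1} For $w$ in a bounded set of $L^2$, the ratio $\KK/k$ lies in $[1/C,C]$ and is Lipschitz in $w$, uniformly in its arguments. It is continuous in these arguments and tends to $1$ uniformly as $t-s\to0$.
\item\label{K2} The maps $w\mapsto K(x,y)$ and $w\mapsto\qfn[w](T,\xi)$ are smooth, log-convex, and sequentially weakly continuous. The gradient of the latter is $\KK(t,x;T,\xi)\,\qfn[w](t,x)$.
\item\label{K3} If $\sup_r\norm{w(r)}_{L^1(\R)}\le m$, then $\KK/k\le Ce^{m^2(t-s)}$ with a universal $C$.
\item\label{K4} If $x<x'$, then $K(x',y)/K(x,y)$ is nondecreasing in $y$.
\end{enumerate}
The last fact follows by exchanging two crossing paths at their first meeting \cite{KM59}.

\section{The NLS equations: Proof of Proposition~\ref{p.NLS}}\label{s.NLS}

Choose $\phi\in C_c^\infty((0,T]\times\R)$ so that $q_1:=\qfn[0]e^\phi$ has the required terminal values. Then $q_1=\qfn[w_1]$ for the smooth, compactly supported function $w_1:=(\partial_tq_1-\frac12\partial_{xx}q_1)/q_1$. The constraint set is therefore nonempty, and \ref{K2} gives a minimizer $w$. The gradients of the constraints are linearly independent, because $\qfn[w]>0$ and $\KK(t,\cdot\,;T,\xi_i)\to\delta_{\xi_i}$ as $t\to T$. The Lagrange multiplier theorem now gives $w=pq$.

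Next take any solution. Fix $T<T_1<T_2$ with $\cic<1/(2T_2)$, and set
\[
a_t:=\frac1{2(T_2-t)}<b_t:=\frac1{2(T_1-t)}.
\]
By \ref{K1} and Gaussian integration, uniformly in $t\in[0,T]$,
\begin{gather}
\int e^{-a_ty^2}q(t,\d y)+\int e^{b_ty^2}|p|(t,\d y)\le C,\label{e.mass}\\
q(t,y)\le Ct^{-1/2}e^{a_ty^2},\qquad|p(t,y)|\le C(T-t)^{-1/2}e^{-b_ty^2}.\label{e.point}
\end{gather}
The Chapman--Kolmogorov equation also gives $\int|w(t,x)|\,\d x\le\sum_i|\gamma_i|q(T,\xi_i)$.

By \eqref{e.point}, $w$ is bounded for $t$ in compact subsets of $(0,T)$. Interior parabolic estimates, applied repeatedly on small cylinders of fixed size, show that $p$ and $q$ are smooth and solve \eqref{e.NLS}. Since $T_1$ can be decreased and $T_2$ increased slightly, they also show that every derivative of $q$ or $p$ obeys the corresponding bound in \eqref{e.point}, locally uniformly in $t\in(0,T)$. In the same way, if $q$ is bounded, so are its derivatives, locally uniformly in $t$. \qed

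\section{Solving the NLS equations: Proof of Theorem~\ref{t.formula}}\label{s.formula}

Since $\cic<1/(4T)$, we can take $T_2>2T_1$. Then $a=a_t$ and $b=b_t$ satisfy
\[
2a<b\qquad\text{for all }t\in[0,T].
\]
This is the only use of the hypothesis. We often omit $t$ from the notation.

\subsection{Convergence of the series}
At each time, at least one of the two bounds in \eqref{e.point} has a prefactor at most $C(T/2)^{-1/2}$. With \eqref{e.mass}, this shows that, uniformly in $t\in[0,T]$,
\begin{equation}\label{e.corr}
\text{the image of }e^{-ay^2}q(\d y)\,e^{by'^2}|p|(\d y')\text{ under }(y,y')\mapsto y'-y\text{ has density at most }C.
\end{equation}
For a zigzag with alternating sum $x$, set $d_i:=y_{2i-1}-y_{2i}>0$. Then $\sum_id_i=y_0-x$, and every $y_j$ is at least $x$. Let $|\rho|_N$ and $|\til\rho|_N$ be defined with $|p|$ in place of $p$.

For $\rho_N$, use $ay_{2i}^2-ay_{2i-1}^2\le2ax_-d_i$ for each $i$, and $y_1^2\ge(y_0)_+^2$. Applying \eqref{e.corr} to each pair $(y_{2i},y_{2i-1})$ gives, for $N\ge1$,
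\[
|\rho|_N(x)\le C^N\int_{y>x}\frac{(y-x)^{N-1}}{(N-1)!}\,e^{2ax_-(y-x)-(b-a)y_+^2}\,q(\d y).
\]
For $\til\rho_N$, use $ay_{2i-1}^2-by_{2i}^2\le2ad_i^2$ and $\sum_id_i^2\le(y_0-x)^2$ to get
\[
|\til\rho|_N(x)\le C^N\int_{y>x}\frac{(y-x)^{N-1}}{(N-1)!}\,e^{2a(y-x)^2}\,|p|(\d y).
\]
Sum over $N$, and use \eqref{e.mass} and $2a<b$. Uniformly in $t\in[0,T]$,
\begin{equation}\label{e.sum}
\sum_{N\ge1}N|\rho|_N(x)\le Ce^{Cx_-^2},\qquad\sum_{N\ge1}N|\til\rho|_N(x)\le Ce^{Cx_-^2-bx_+^2}.
\end{equation}

The series thus converge uniformly in $t$, and it suffices to prove vague continuity for each term. In both series, for fixed $N$ and bounded $x$, the same inequalities give
\begin{equation}\label{e.dom}
\sum_{j:\,y_j\text{ carries }q}y_j^2\le2\sum_{j:\,y_j\text{ carries }p}y_j^2+C(1+|y|).
\end{equation}
Near a given time $t_0$, fix $a>a_{t_0}$ and $b<b_{t_0}$ with $2a<b$. The measures $e^{-ay^2}q(t,\d y)$ and $e^{by^2}p(t,\d y)$ are then linear combinations of finite positive measures that are weakly continuous in $t$. With respect to them, the integrand in \eqref{e.zigzag} is bounded for $\phi\in C_c(\R)$, by \eqref{e.dom}. It is discontinuous only where two consecutive coordinates agree. This is a null set, because $p(t_0)$ or $q(t_0)$ has a density. Vague continuity follows.

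\subsection{The heat equations}
Let $t\in(0,T)$. Parametrize the zigzags with alternating sum $x$ by
\[
y_{2i}=x+S_i+U_{i+1},\qquad y_{2i-1}=x+S_i+U_i,
\]
where $0=S_0<S_1<\cdots<S_N$ and $U_1>\cdots>U_N>U_{N+1}=0$. Then
\begin{equation}\label{e.SU}
\rho_N(x)=\int\Pi\,\d S\,\d U,\qquad\Pi:=q(y_0)p(y_1)\cdots q(y_{2N}).
\end{equation}
By \eqref{e.dom}, all derivatives of $\Pi$ have Gaussian decay in $(S,U)$. Write $\partial_j:=\partial/\partial y_j$. Induction on $N$ gives
\[
\sum_j(-1)^j\partial_j^2-\Big(\sum_j\partial_j\Big)^2=-2\sum_{1\le i\le j\le N}(\partial_{2i-2}+\partial_{2i-1})(\partial_{2j-1}+\partial_{2j})=-2\sum_{i\le j}\partial_{U_i}\partial_{S_j}.
\]
Set $V_N:=\int\Pi\sum_j(-1)^jw(y_j)\,\d S\,\d U$. By \eqref{e.NLS},
\[
(\partial_t-\tfrac12\partial_{xx})\rho_N=V_N-\sum_{i=1}^N\int\partial_{U_i}\Big(\sum_{j\ge i}\partial_{S_j}\Big)\Pi\,\d S\,\d U.
\]
The operator $\sum_{j\ge i}\partial_{S_j}$ differentiates in the increment $S_i-S_{i-1}$, with the other increments fixed. Integrate in this increment and then in $U_i$. Including its sign, the $i$-th summand leaves two boundary terms.
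\begin{itemize}[leftmargin=22pt]
\item At $U_i=U_{i+1}$ the sign is $-$ and $y_{2i-2}=y_{2i-1}=y_{2i}$. This is $\rho_{N-1}$ with a factor $w$ inserted at its $i$-th valley.
\item At $U_i=U_{i-1}$ the sign is $+$ and $y_{2i-3}=y_{2i-2}=y_{2i-1}$. This is $\rho_{N-1}$ with a factor $w$ inserted at its $(i-1)$-th peak. This term is absent for $i=1$.
\end{itemize}
Therefore $(\partial_t-\frac12\partial_{xx})\rho_N=V_N-V_{N-1}$, with $V_{-1}:=0$. The sum over $N$ telescopes, and $|V_N|\le(2N+1)\norm{w(t)}_\infty|\rho|_N$ tends to zero locally boundedly by \eqref{e.sum}. Hence $\rho$ solves the heat equation in distributions and is smooth. Exchanging $p$ and $q$ and reversing time gives the equation for $\til\rho$. This proves Part (a).

\subsection{The Marchenko equations}
Fix $t\in(0,T)$, $c\in(2a,b)$, and $x$. By \eqref{e.sum}, $|\rho(y)|\le Ce^{ay^2}$ and $|\til\rho(y)|\le Ce^{-by^2}$ for $y\ge0$. Since $s^2+u^2\le(s+u)^2\le2s^2+2u^2$ for $s,u\geq0$, the operators $H$ and $\til H$ are Hilbert--Schmidt.

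For $n\ge1$, let $M_n(s)$ be the density of the image of
\[
\ind_{x<y_1<\cdots<y_n}\,q(y_1)p(y_2)q(y_3)\cdots\d y_1\cdots\d y_n\quad\text{under}\quad s=(y_n-y_{n-1})+(y_{n-2}-y_{n-3})+\cdots.
\]
The last bracket is $y_2-y_1$ for even $n$ and $y_1-x$ for odd $n$. We call the brackets gaps. Define $\til M_n$ by exchanging $p$ and $q$.

To bound these functions, translate $x$ to $0$. This changes $a$ and $b$ by arbitrarily small amounts. For a gap from $y\geq0$ to $y+d$,
\[
|p(y)|\,q(y+d)\le Ce^{-(b-2a)y^2+2ad^2},\qquad q(y)\,|p(y+d)|\le Ce^{-(b-a)y^2-b(2yd+d^2)}.
\]
Here $y$ is at least the sum of the gaps to its left. Summing over the gaps, we therefore have $\sum d^2\le s^2\le\sum(2yd+d^2)$. Integrating over the left endpoints gives
\begin{equation}\label{e.Mbd}
|M_{2j-1}(s)|+|\til M_{2j}(s)|\le\frac{C^js^{j-1}}{(j-1)!}e^{2as^2},\qquad
|\til M_{2j-1}(s)|+|M_{2j}(s)|\le\frac{C^js^{j-1}}{(j-1)!}e^{-bs^2}.
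\end{equation}
Set $Q:=M_1-M_3+\cdots$ and $A:=M_2-M_4+\cdots$, and define $\til Q$ and $\til A$ likewise. Then $Q,\til A\in\HH_-$ and $\til Q,A\in\HH_+$.

\begin{lem}\label{l.march}
We have $Q+HA=\rho_{t,x}$ and $A=\til HQ$. Likewise, $\til Q+\til H\til A=\til\rho_{t,x}$ and $\til A=H\til Q$.
\end{lem}

\begin{proof}
By \eqref{e.sum} and \eqref{e.Mbd}, we may expand everything and compare the terms with a given number of variables $y_1,y_2,\dots$. Let $I_j$ be the indicator of the order pattern
\[
x<y_1<\cdots<y_j>y_{j+1}<y_{j+2}>\cdots.
\]

Consider the terms of $(\rho_{t,x}-HA)(s)$ with $2N+1\ge3$ variables. For each $n=0,\dots,N$, there is one term with sign $(-1)^n$. It consists of an increasing sequence of length $2n$ followed by a zigzag. All these terms have the same integrand and the same constraint $y_1-y_2+\cdots+y_{2N+1}=x+s$. For $n=0$, the condition $y_1>x$ is automatic. Split the other terms according to the sign of $y_{2n+1}-y_{2n}$. The signed indicators add up to
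\[
I_2-(I_2+I_4)+\cdots+(-1)^N(I_{2N}+I_{2N+1})=(-1)^NI_{2N+1}.
\]
This gives $(-1)^NM_{2N+1}$ and proves the first identity.

The terms of $(\til HQ)(s)$ with $2N$ variables consist of an increasing sequence of length $2n+1$ followed by a zigzag, for $0\le n<N$. The constraint is $y_{2N}-y_{2N-1}+\cdots-y_1=s$. The signed indicators add up to
\[
(I_1+I_3)-\cdots+(-1)^{N-1}(I_{2N-1}+I_{2N})=I_1+(-1)^{N-1}I_{2N}.
\]
The pattern $I_1$ forces $s<0$, so only $(-1)^{N-1}M_{2N}$ remains. The last two identities follow by exchanging $p$ and $q$.
\end{proof}

The lemma shows that $Q$, $\til Q$, and $A$ are continuous on $[0,\infty)$, and that
\begin{equation}\label{e.march}
(1+H\til H)Q=\rho_{t,x},\qquad(1+\til HH)\til Q=\til\rho_{t,x}.
\end{equation}
By \eqref{e.Mbd}, only $j=1$ contributes at $s=0$. Hence $Q(0)=q(x)$, $\til Q(0)=p(x)$, and $A(0)=\int_x^\infty w(y)\,\d y$.

\subsection{The determinant}
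Set $D(x):=\det(1+H\til H)=\det(1+\til HH)$. This number is determined by the traces of the powers of $H\til H$, so it does not depend on the weights. For $x\ge0$, use the weights $e^{\pm2c(s^2+2xs)}$. The Hilbert--Schmidt norms of $H$ and $\til H$ are then at most $Ce^{ax^2}$ and $Ce^{-bx^2}$. Thus $D(x)\to1$ as $x\to\infty$.

The kernel of $H\til H$ is $\int_x^\infty\rho(s+u)\til\rho(u+s')\,\d u$. This operator is therefore $C^1$ in $x$ in trace norm, with the rank-one derivative $-\rho_{t,x}\otimes\til\rho_{t,x}$. Let $(x_0,\infty)$ be the largest half-line on which $D\ne0$. There, by \eqref{e.march},
\[
(\log D)'(x)=-\int_0^\infty\til\rho(x+s)Q(s)\,\d s=-A(0)=-\int_x^\infty w(y)\,\d y.
\]
Hence $D(x)=\exp\int_x^\infty(y-x)w(y)\,\d y$ on $(x_0,\infty)$. By continuity, $x_0=-\infty$. The operators in \eqref{e.march} are thus invertible for all $x$, which proves Part (b).

\subsection{Uniqueness and sharpness}
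By \eqref{e.mass} and \eqref{e.sum}, $\int e^{-Cx^2}|\rho(t)|(\d x)\le C$ on $[0,T]$. Tychonoff's uniqueness theorem gives $\rho(t')=k_{t'-t}*\rho(t)$ whenever $t'-t>0$ is below a fixed threshold. By vague continuity, this includes the endpoints. For such $t'-t$, convolution with $k_{t'-t}$ is injective on measures of this growth, because up to Gaussian factors it is a two-sided Laplace transform. Hence $\rho$ is determined by its value at either endpoint, and so is $\til\rho$. These values are given by \eqref{e.zigzag}, so Part (c) follows from Part (b).

Finally, let $\qic=e^{c_0x^2}\d x$, and take one terminal point $\xi_1=0$ with $e^\alpha>\qfn[0](T,0)$. A minimizer has $\gamma>0$, since otherwise $w\le0$. Thus $q(t,y)\ge e^{c_0y^2}$ and $p(t,y)\ge\gamma k_{T-t}(y)$. On the strip $|S-U|<1$, the integrand of $\til\rho_1(t,x)$ satisfies
\[
p(x+U)\,q(x+S+U)\,p(x+S)\ge\exp\big((4c_0-\tfrac1{T-t})S^2-C(1+S)\big).
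\]
The integral diverges when $t<T-1/(4c_0)$. \qed

\section{The closed equation: Proof of Theorem~\ref{t.closed}}\label{s.closed}

Write $\mathcal D:=\partial_t-\frac12\partial_{xx}-w$, and define
\[
(\LL u)(t,x):=\partial_xu(t,x)-q(t,x)\int_x^\infty(pu)(t,y)\,\d y.
\]
Suppose that $u$ and its derivatives are bounded, locally uniformly in $t\in(0,T)$. Then
\begin{equation}\label{e.lax}
\mathcal Du=0\quad\Longrightarrow\quad\mathcal D\LL u=0.
\end{equation}
Indeed, $\mathcal D\partial_xu=u\,\partial_xw$. Also, $J:=\int_x^\infty pu$ satisfies $\partial_tJ=\frac12(u\partial_xp-p\partial_xu)$, so
\[
\mathcal D(qJ)=q(\partial_tJ-\tfrac12\partial_{xx}J)-\partial_xq\,\partial_xJ=u\,\partial_x(pq).
\]

Take $\phi,\chi\in C_c^\infty(\R)$, and set
\[
u(t,x):=\int\KK(0,y;t,x)\phi(y)\,\d y,\qquad v(t,y):=\int\KK(t,y;T,x)\chi(x)\,\d x.
\]
The function $v$ solves the adjoint equation, and $|v(t,y)|\le Ce^{-b_ty^2}$ on $[0,T]$. By \eqref{e.lax}, the following quantity does not depend on $t\in(0,T)$:
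\begin{equation}\label{e.const}
\int v\,\LL u\,\d x=\int v\,\partial_xu\,\d x-\iint_{x<y}(vq)(t,x)\,(pu)(t,y)\,\d x\,\d y.
\end{equation}

Let $t\to0$. Since $\norm{(wu)(s)}_{L^1}\le C$, Duhamel's formula gives $\norm{\partial_xu(t)-k_t*\phi'}_{L^1}\le C\sqrt t$. The function $J$ is bounded and continuous up to $t=0$, and $q(t)\to\qic$ vaguely with the tail bound \eqref{e.mass}. So \eqref{e.const} tends to
\[
\iint\chi(x)K(x,y)\phi'(y)\,\d x\,\d y-\iint_{y'<y}v(0,y')\,p(0,y)\phi(y)\,\qic(\d y')\,\d y.
\]
For $t\to T$, integrate by parts in the first term and exchange the roles of $(u,q)$ and $(v,p)$. The limit is
\[
-\iint\chi'(x)K(x,y)\phi(y)\,\d x\,\d y-\iint_{x<x'}\chi(x)q(T,x)\,u(T,x')\,\d x\,\ptc(\d x').
\]
Equate the two limits, and express $v(0)$, $p(0)$, $q(T)$, and $u(T)$ through $K$. The result is the identity $(\partial_x+\partial_y)K=\Theta$, tested against $\chi\otimes\phi$.

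The function $\Theta$ is locally bounded, and it is continuous off countably many lines parallel to the axes. Both sides of \eqref{e.closed} are therefore continuous in $(x,y)$, and \eqref{e.closed} holds everywhere. Finally, $w(\cdot,\cdot+s)\to0$ weakly as $s\to\infty$, so \ref{K2} gives $K(x+s,y+s)\to k_T(x-y)$. \qed

\section{The flat and Brownian initial conditions: Proofs of Theorems~\ref{t.flat} and~\ref{t.brownian}}\label{s.flat}

From now on, $\ptc=\gamma\delta$. We write
\begin{equation}\label{e.Pg}
P(y):=p(0,y)=\gamma K(0,y),\qquad g(s):=\gamma q(T,s)\ \ (s\ge0),\qquad m:=g(0)=\int w(t,x)\,\d x.
\end{equation}
For a minimizer, $m=\gamma e^\alpha$. In this setting,
\begin{equation}\label{e.Theta}
\Theta(x,y)=-P(y)\int_{y'<y}K(x,y')\,\qic(\d y')\qquad\text{for }x>0.
\end{equation}

\subsection{A factorization lemma}
Let $f$ be a positive function on $[0,\infty)$, and let $\kappa$ be a real point in the interior of the domain of convergence of $\hat f$. We have $\hat f'(\kappa)<0$, and $|\hat f(z)|<\hat f(\Re z)$ for nonreal $z$. Hence
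\begin{equation}\label{e.perron}
\hat f(\kappa)=1\quad\Longrightarrow\quad\kappa\text{ is the only zero of }1-\hat f\text{ in }\{\Re z\ge\kappa\},\text{ and it is simple}.
\end{equation}

\begin{rmk}\label{r.poles}
This observation verifies \cite[Assumption 2.5]{Tsai}, which concerns $\qic=\delta$ and $\gamma>0$. The Jost solutions at times $0$ and $T$ in \cite[Section 5]{Tsai} give $\mathsf a(\img z)=1-\hat f(z)$ and $\til{\mathsf a}(-\img z)=1-\hat g(z)$, with $f:=P|_{[0,\infty)}$. Each of these functions has a real zero $\kappa$, and all their zeros solve $\gamma e^{z^2T/2}=1$. A nonreal zero thus has $|\Re z|>|\kappa|$. It also has $\Re z<\kappa$ by \eqref{e.perron}. Hence $\Re z<0$, as required.
\end{rmk}

For $\sigma\le1/(e\tau)$, let $\kappa_0\le\tau^{-1/2}\le\kappa_1$ be the positive roots of $\kappa^2=\sigma e^{\tau\kappa^2}$. We claim that
\begin{equation}\label{e.real}
\text{every root of }z^2=\sigma e^{\tau z^2}\text{ with }0\le\Re z\le\kappa_1\text{ is real}.
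\end{equation}
A nonreal root with real part $x$ satisfies $x^2<|z|^2<\sigma e^{\tau x^2}$. This forces $x<\kappa_0$ and then $|z|<\kappa_0$. But then
\[
|z^2-\kappa_0^2|=\sigma|e^{\tau z^2}-e^{\tau\kappa_0^2}|<\tau\kappa_0^2\,|z^2-\kappa_0^2|,
\]
which contradicts $\tau\kappa_0^2\le1$.

\begin{lem}\label{l.factor}
Let $f,g\in C^1([0,\infty))$ have derivatives with Gaussian decay, so that $z\hat f(z)$ and $z\hat g(z)$ extend to entire functions. Suppose that
\begin{equation}\label{e.factor}
(1-\hat g(z))(1-\hat f(-z))=1-\sigma z^{-2}e^{\tau z^2}.
\end{equation}
If $f,g>0$, then $\sigma\le1/(e\tau)$, and there are $\kappa_f,\kappa_g\in\{\kappa_0,\kappa_1\}$ such that, for $\Re z>0$,
\begin{equation}\label{e.factors}
1-\hat g(z)=\frac{z-\kappa_g}{z+\kappa_f}e^{\varphi(z)},\qquad1-\hat f(z)=\frac{z-\kappa_f}{z+\kappa_g}e^{\varphi(z)}.
\end{equation}
If instead $1-\hat f$ and $1-\hat g$ have no zeros with $\Re z>0$, then \eqref{e.factors} holds with $\kappa_f=\kappa_g=0$.
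\end{lem}

\begin{proof}
By \eqref{e.factor}, both factors have a simple pole at $0$ and no zeros on $\img\R$. If $g>0$, then $\hat g$ decreases from $\infty$ to $0$ on $(0,\infty)$. So $1-\hat g$ has one positive zero $\kappa_g$, which is a zero of the right side of \eqref{e.factor}. By \eqref{e.perron} and \eqref{e.real}, there is no other zero with $\Re z>0$. The same argument gives $\kappa_f$.

In either case, the functions
\[
G(z):=(1-\hat g(z))\frac{z+\kappa_f}{z-\kappa_g}\frac z{z+1},\qquad F(z):=(1-\hat f(z))\frac{z+\kappa_g}{z-\kappa_f}\frac z{z+1}
\]
are analytic and zero-free on $\{\Re z\ge0\}$, and are $1+O(1/|z|)$ there. Their logarithms satisfy
\[
\log G(\img\eta)+\log F(-\img\eta)=\psi(\eta)+\log\frac{\eta^2}{1+\eta^2}.
\]
Cauchy's formula gives $\log G(z)=\log F(z)=\varphi(z)+\log\frac z{z+1}$.
\end{proof}

As $z\to+\infty$, \eqref{e.factors} gives
\begin{equation}\label{e.expand}
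-\log(1-\hat g(z))=\frac{\kappa_g+\kappa_f-R_0}z+\frac{\kappa_g^2-\kappa_f^2}{2z^2}+\frac{\frac13(\kappa_g^3+\kappa_f^3)+R_2}{z^3}+o(z^{-3}),
\end{equation}
and likewise for $f$. Comparing the first two coefficients, we find
\begin{equation}\label{e.m}
g(0)=f(0)=\kappa_g+\kappa_f-R_0,\qquad2f'(0)+f(0)^2=\kappa_f^2-\kappa_g^2.
\end{equation}

\subsection{Evaluating the cost}

\begin{lem}\label{l.cost}
Consider a solution with $\qic=e^h\d x$, where $h$ is bounded and Lipschitz. Let $\mathfrak C$ be the coefficient of $z^{-3}$ in the expansion of $-\log(1-\hat g(z))$ as $z\to+\infty$. Then
\[
\tfrac12\norm w_2^2+\int yP(y)e^{h(y)}h'(y)\,\d y=T\mathfrak C.
\]
\end{lem}

\begin{proof}
By \eqref{e.lax}, $u_n:=\LL^nq$ solves $\mathcal Du_n=0$ and is bounded, locally uniformly in $t$. For $t>T/2$ it is therefore obtained by propagating $u_n(T/2)$ with $\KK$. So $u_n$ is bounded and continuous on $[T/2,T]\times\R$, and $\int pu_n\,\d x=\gamma u_n(T,0)$ at all times. For $x>0$, the integral $\int_x^\infty pu_n$ tends to $0$ as $t\to T$. Hence $u_{n+1}(T)=\partial_xu_n(T)$ on $(0,\infty)$. Thus $g$ is smooth on $[0,\infty)$ with bounded derivatives, and $g^{(n)}(0)=\int pu_n\,\d x$.

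Put $\mathfrak C_2:=\int p\,\partial_xq$ and $\mathfrak C_3:=\int(p\,\partial_{xx}q+w^2)$. Writing out $u_1$ and $u_2$ gives
\[
g'(0)=\mathfrak C_2-\tfrac12m^2,\qquad g''(0)=\mathfrak C_3-m\mathfrak C_2+\tfrac16m^3.
\]
Therefore $\mathfrak C=g''(0)+mg'(0)+\frac13m^3=\mathfrak C_3$.

We finish with the identity used in \cite{KLD21} and \cite[Lemma D.3]{Tsai}. By \eqref{e.NLS},
\[
\partial_t(p\,\partial_xq)=\tfrac12\partial_x(p\,\partial_{xx}q-\partial_xp\,\partial_xq+w^2),\quad\text{so}\quad\frac{\d}{\d t}\int xp\,\partial_xq\,\d x=\frac12\int w^2\,\d x-\mathfrak C.
\]
As $t\to T$, the function $\partial_xq=u_1+q\int_x^\infty w$ stays bounded, so $\int xp\,\partial_xq\to0$. Near $t=0$, the function $wq$ is bounded, so $\partial_xq=k_t*(e^h)'+O(\sqrt t)$. Integrating over $(0,T)$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t.flat}}
Take any solution with $\qic=\d x$ and $\gamma\ne0$. At time $T$, every variable that carries $p$ equals $0$. Hence \eqref{e.zigzag} gives
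\begin{equation}\label{e.atT}
\til\rho(T)=\gamma\sum_{N\ge0}\check g^{*N},\qquad\rho(T,x)=q(T,x)\quad\text{for }x>0.
\end{equation}
At time $0$, every factor $q$ equals $1$. In \eqref{e.SU}, fix $S_1$ and $U_N$. The integral over the other variables is $\til\rho_{N-1}(x+S_1+U_N)$. Hence
\[
\rho(0,x)=1+\int_0^\infty s\,\til\rho(0,x+s)\,\d s.
\]
This explains a relation observed in \cite{KLD22}. Since $g$ is bounded, $\til\rho(T)$ grows at most exponentially. The heat equations then give
\begin{equation}\label{e.flatrho}
\til\rho(t)=k_{T-t}*\til\rho(T),\qquad\rho(t,x)=1+\int_0^\infty s\,\big(k_{T+t}*\til\rho(T)\big)(x+s)\,\d s.
\end{equation}

In particular, $g-\gamma$ and its derivatives have Gaussian decay, and $g''=\gamma k_{2T}*\til\rho(T)$ on $[0,\infty)$. Insert $\til\rho(T)=\gamma\delta+\check g*\til\rho(T)$ and integrate by parts. With $v:=g'$ on $[0,\infty)$, we get
\[
v'(x)+mv(x)+\int_0^\infty v(s)v(x+s)\,\d s=\gamma^2k_{2T}(x),\qquad x\ge0.
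\]
Extend both sides evenly and take the two-sided Laplace transform. This gives
\[
(z-m-\hat v(z))(-z-m-\hat v(-z))=\gamma^2e^{Tz^2}-z^2+m^2+2v(0).
\]
Here $z-m-\hat v(z)=z(1-\hat g(z))$, which equals $-\gamma$ at $z=0$. So $m^2+2v(0)=0$, and \eqref{e.factor} holds with $f=g$ and $(\sigma,\tau)=(\gamma^2,T)$.

We next show that $1-\hat g$ has no zeros with $\Re z>0$ when $\gamma<0$. The solutions with a given $\gamma<0$ are the critical points of $\frac12\norm w_2^2-\gamma\qfn[w](T,0)$, which is strongly convex by \ref{K2}. So there is exactly one, and it depends continuously on $\gamma$. It has $w\le0$, hence $|g|\le|\gamma|$. Any zero with $\Re z>0$ therefore has $\Re z\le|\gamma|$. It also solves $z^2=\gamma^2e^{Tz^2}$, an equation with no roots on $\img\R$. Thus, locally uniformly in $\gamma$, these zeros stay in a compact subset of $\{\Re z>0\}$. By Hurwitz's theorem their number does not depend on $\gamma<0$. For small $|\gamma|$ there are none, by \eqref{e.real} and $|\gamma|<\kappa_0$.

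Lemma~\ref{l.factor} now gives $1-\hat g(z)=\frac{z-\kappa}{z+\kappa}e^{\varphi(z)}$. Here $\kappa=0$ if $\gamma<0$, and $\gamma=\kappa e^{-T\kappa^2/2}$ if $\gamma>0$. For a minimizer, $\gamma$ has the sign of $\alpha$, and \eqref{e.m} reads $\gamma e^\alpha=2\kappa-R_0$. By \eqref{e.E}, this identifies $\gamma$ and $\kappa$ as in the theorem. By \eqref{e.atT}, $\int e^{zx}\til\rho(T,\d x)=\gamma/\mathsf a(z)$ for large $\Re z$. Inverting the Laplace transform in \eqref{e.flatrho} gives the stated kernels, and these determine $w$. Lemma~\ref{l.cost} with $h=0$ and \eqref{e.expand} give the minimum. \qed

\subsection{Proof of Theorem~\ref{t.brownian}}
Since $|h(y)|\le\norm{h'}_2|y|^{1/2}$, the constraint in \eqref{e.minB} is smooth and sequentially weakly continuous in $(w,h')$. So a minimizer exists. By the Lagrange multiplier theorem, $w=pq$ for a solution with $\qic=e^h\d x$, and
\begin{equation}\label{e.h}
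h'(y)=\int_y^\infty Pe^h\,\d y'-m\ind_{y<0},\qquad\text{so that}\qquad h''=-Pe^h+m\delta.
\end{equation}
If $\gamma\le0$, then $w\le0$ and $h\le0$, which contradicts $\alpha>0$. Hence $\gamma,m>0$. By \eqref{e.h}, $h'$ has Gaussian decay. Set $\sigma:=\gamma m$, and $f(y):=me^{-h(y)}$ for $y\ge0$.

\emph{Step 1: the factorization.} Let $V(x,y):=\gamma\int_{-\infty}^yK(x,y')e^{h(y')}\d y'$. On $\{x>0\}$, Theorem~\ref{t.closed}, \eqref{e.Theta}, and \eqref{e.h} give, in distributions,
\[
\partial_y\big[(\partial_x+\partial_y)V-h'V\big]=-(Pe^h+h'')V=-mV(x,0)\,\delta(y).
\]
The bracket tends to $0$ as $y\to-\infty$ and to $g'(x)$ as $y\to+\infty$. Hence $g'(x)=-mV(x,0)$, which has Gaussian decay, and $(\partial_x+\partial_y)[V(x,y)f(y)]=g'(x)f(y)$ for $x,y>0$. Integrate along diagonals and use the limit in Theorem~\ref{t.closed}. With $\mathsf N(s):=\int_{-\infty}^sk_T$, we get
\[
V(x,y)f(y)+\int_0^\infty g'(x+s)f(y+s)\,\d s=\sigma\mathsf N(y-x),\qquad x,y\ge0.
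\]
The first term is $-g'(x)$ at $y=0$. By \eqref{e.h}, it is $mf(y)+f'(y)$ at $x=0$. Together with $f(0)=g(0)=m$, these two cases say that
\[
(\delta-g)'*(\delta-\check f)=\delta'+\sigma\check{\mathsf N}
\]
as distributions on $\R$. The Laplace transform for $\Re z<0$ gives \eqref{e.factor} with $\tau=T/2$.

\emph{Step 2: the candidates.} Lemma~\ref{l.factor} attaches a pair $(\kappa_g,\kappa_f)$ to the minimizer. Since $m=\sqrt\sigma e^{\alpha/2}$, the pair solves \eqref{e.pair}, by \eqref{e.m}. Mark with a star the objects attached to the mirror image of the minimizer. It has the same $m$ and $\sigma$, so $\kappa_g^*+\kappa_f^*=\kappa_g+\kappa_f$. Also,
\[
f'(0)+(f^*)'(0)=-m\big(h'(0^+)-h'(0^-)\big)=-m^2.
\]
The second identity in \eqref{e.m} now gives $(\kappa_g^*,\kappa_f^*)=(\kappa_f,\kappa_g)$.

Thus the ordered pair determines $\gamma$, and it determines $h$ and $q(T)$ on both half-lines. By Theorem~\ref{t.formula}(c), it determines $w$. In particular, the minimizer is even if and only if $\kappa_g=\kappa_f$. The residues at $0$ in \eqref{e.factors} give
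\[
e^{h(+\infty)-h(-\infty)}=f^*(\infty)/f(\infty)=(\kappa_g/\kappa_f)^2.
\]
By \eqref{e.h}, $\int yPe^hh'\,\d y=\frac12\int(h')^2\,\d y$. So, by Lemma~\ref{l.cost} and \eqref{e.expand}, the cost of the minimizer is
\[
I:=T\big(\tfrac13\kappa_g^3+\tfrac13\kappa_f^3+R_2\big).
\]

\emph{Step 3: the two branches.} By \eqref{e.E}, for each $\alpha>0$ there is exactly one solution of \eqref{e.pair} with $\kappa=\kappa'$. It satisfies $\mathsf E(\tau\kappa^2)=e^{\alpha/2}$, and $\kappa=\kappa_1(\sigma)$ when $\alpha\ge\alpha_{\mathrm B}$. We call this the symmetric branch.

The asymmetric branch has $\sigma<1/(e\tau)$ and $m=\kappa_0+\kappa_1-R_0$. The logarithmic mean of $\tau\kappa_0^2$ and $\tau\kappa_1^2$ is $1$, so their geometric mean $\tau\kappa_0\kappa_1$ is less than $1$. Hence
\[
\frac{\d(\kappa_0+\kappa_1)}{\d\log\sigma}=\frac{(\kappa_0+\kappa_1)(1-\tau\kappa_0\kappa_1)}{2(1-\tau\kappa_0^2)(1-\tau\kappa_1^2)}<0.
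\]
Moreover, $R_0$ increases with $\sigma$. As $\sigma$ decreases from $1/(e\tau)$ to $0$, the value $\alpha=\log(m^2/\sigma)$ therefore increases strictly from $\alpha_{\mathrm B}$ to $\infty$. This proves the claims about \eqref{e.pair}, and Part (a).

\emph{Step 4: the comparison.} Along both branches, $\d I=m\,\d\alpha$. To see this, write $m\,\d\alpha=2\,\d m-m\,\d\log\sigma$ and use
\[
2\,\d\kappa-\kappa\,\d\log\sigma=T\kappa^2\,\d\kappa,\qquad R_0\,\d\log\sigma-2\,\d R_0=T\,\d R_2.
\]
The last identity follows by integrating $\eta\,\partial_\eta\psi=-(2+T\eta^2)\,\sigma\partial_\sigma\psi$ over $\eta$.

For $\alpha>\alpha_{\mathrm B}$, parametrize both branches by $\sigma$. On each, $\alpha$ decreases in $\sigma$. At equal $\sigma$, the symmetric branch has the larger $m$, and so the larger $\alpha$. At equal $\alpha$, it therefore has the larger $\sigma$, and so the larger $m=\sqrt\sigma e^{\alpha/2}$. The branches meet at $\alpha_{\mathrm B}$. Hence $I_{\mathrm{asym}}(\alpha)<I_{\mathrm{sym}}(\alpha)$ for all $\alpha>\alpha_{\mathrm B}$.

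It remains to show that the asymmetric branch is realized. The minimum in \eqref{e.minB} is lower semicontinuous in $\alpha$, by weak compactness. It is upper semicontinuous, because multiplying a minimizer by a factor near $1$ reaches all nearby $\alpha$. By Step 2, it equals $I_{\mathrm{asym}}$ or $I_{\mathrm{sym}}$ at each $\alpha>\alpha_{\mathrm B}$. By connectedness, it equals the same one throughout.

As $\alpha\to\infty$, we have $I_{\mathrm{sym}}\sim\frac{4\sqrt2}3\alpha^{3/2}T^{-1/2}$. Now take $w=0$ and $h(y)=\frac74\sqrt{\alpha/T}\min(y_+,\sqrt{\alpha T})$. Then $\log\int k_Te^h\ge\frac54\alpha-O(\log\alpha)$. For large $\alpha$, a multiple of this $h$ is therefore admissible, with cost at most $\frac{49}{32}\alpha^{3/2}T^{-1/2}$. Since $\frac{49}{32}<\frac{4\sqrt2}3$, the minimum is $I_{\mathrm{asym}}$ on all of $(\alpha_{\mathrm B},\infty)$. Every minimizer thus has the pair $(\kappa_0,\kappa_1)$ or $(\kappa_1,\kappa_0)$, and Step 2 gives Part (b). \qed

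\section{Two deltas: Proof of Theorem~\ref{t.two}}\label{s.two}

Set $\kappa:=\sqrt{2\alpha/T}$ and $\ell:=2\zeta$. In this section $\alpha$ is large, constants depend only on $T$ and $\zeta$, and $o(1)$ refers to $\alpha\to\infty$, uniformly over minimizers.

Fix a minimizer $w$, and use the notation \eqref{e.Pg}. We have $\gamma>0$, so $w>0$ and $\KK\ge k$. Put
\[
m_\pm:=P(\pm\zeta),\qquad\mu_\pm(t,x):=\KK(0,\pm\zeta;t,x)\,p(t,x)/m_\pm.
\]
Then $m=m_++m_-$, each $\mu_\pm(t,\cdot)$ is a probability density, and $w=m_+\mu_++m_-\mu_-$. We will show that $m_+\ne m_-$, and that at most one minimizer has $m_+>m_-$. Since reflection exchanges $m_+$ and $m_-$, this proves the theorem.

\subsection{The shape of $P$ and the size of $m$}

\begin{lem}\label{l.concave}
The function $\log P$ is concave, and its slope drops by at least $m_\pm$ at $\pm\zeta$. Its one-sided slopes at $\pm\zeta$ are at most $\kappa+C$ in absolute value. Moreover, $m=(2+o(1))\kappa$.
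\end{lem}

\begin{proof}
By \ref{K4}, the function $y\mapsto s^{-1}\log[K(s,y+s)/K(0,y+s)]$ is nondecreasing for $s>0$. By \eqref{e.closed} and \eqref{e.Theta}, as $s\to0$ it converges in distributions to
\[
-(\log P)'(y)-m_-\ind_{y>-\zeta}-m_+\ind_{y>\zeta}.
\]
This limit is nondecreasing, which gives the first claim. Next, $P(\zeta)\le\gamma e^\alpha$ and $P\ge\gamma k_T$. By concavity,
\[
-(\log P)'(\zeta^+)\le\frac{\log P(\zeta)-\log P(\zeta+\kappa T)}{\kappa T}\le\kappa+C.
\]
Likewise, the left slope at $-\zeta$ is at most $\kappa+C$. This gives the second claim and $m\le2\kappa+C$.

For the lower bound on $m$, we use \cite[Theorem 1.1]{GLT23}. After Brownian scaling, it states that
\[
\inf\{\tfrac12\norm w_2^2:K(0,0)\ge e^\alpha\}=(\tfrac43+o(1))\sqrt{2/T}\,\alpha^{3/2}=(\tfrac23+o(1))T\kappa^3.
\]
A shear $w(t,x)\mapsto w(t,x\pm\zeta(1-t/T))$ preserves the norm and turns $K(0,\pm\zeta)/k_T(\zeta)$ into $K(0,0)/k_T(0)$. Also, $\qfn[w](T,0)$ is within a factor $2$ of $\max_\pm K(0,\pm\zeta)$. Finally, the constraint in \eqref{e.min} can be relaxed to $\qfn[w](T,0)\geq e^\alpha$, since $w$ can be scaled down. The minimum in \eqref{e.min} therefore has the same asymptotics.

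The functional $\FF:=\log\qfn[\,\cdot\,](T,0)$ is convex, with gradient $w/m$ at our minimizer. For fixed $\theta>1$, it follows that
\[
\alpha+(\theta-1)\norm w_2^2/m\le\FF(\theta w)\le(\theta^{4/3}+o(1))\alpha.
\]
Let $\alpha\to\infty$ and then $\theta\to1$. This gives $m\ge(\frac34-o(1))\norm w_2^2/\alpha=(2-o(1))\kappa$.
\end{proof}

\subsection{One delta dominates}

\begin{lem}\label{l.dom}
We have $\min(m_+,m_-)\le C\kappa/\log\kappa$.
\end{lem}

\begin{proof}
Let $y=\pm\zeta$ and $d>0$. By \ref{K3}, $m\le3\kappa$, and $\KK\ge k$,
\[
\int_{y+d}^\infty\KK(0,y;t,x)p(t,x)\,\d x\le Ce^{9\kappa^2t-\frac{d^2}{2t}}\int k_t(x-y-d)p(t,x)\,\d x\le Ce^{9\kappa^2t-\frac{d^2}{2t}}P(y+d).
\]
By Lemma~\ref{l.concave}, $P(y+d)\le e^{2\kappa d}P(y)$. The same bounds hold to the left of $y$. Take $d=B\kappa t$ with a large constant $B$. For $t\ge\kappa^{-2}$, the density $\mu_\pm(t,\cdot)$ then gives mass at least $3/4$ to $\{|x\mp\zeta|<B\kappa t\}$.

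Set $L:=\log(\zeta\kappa/B)$ and
\[
\phi_\pm(t,x):=t^{-1}\,\ind\{\kappa^{-2}<t<\zeta/(B\kappa),\ |x\mp\zeta|<B\kappa t\}.
\]
These two functions have disjoint supports. They satisfy $\norm{\phi_\pm}_2^2=2B\kappa L$ and $\ip{\phi_\pm,\mu_\pm-\mu_\mp}\ge L/2$. Choose a convex combination $\phi$ of $\phi_+$ and $-\phi_-$ with $\ip{\phi,w}=0$.

We have $\FF=\log(e^{\FF_+}+e^{\FF_-})$, where $\FF_\pm:=\log K(0,\pm\zeta)$ is convex in $w$ with gradient $\mu_\pm$. The second-order condition for a constrained minimum now gives
\[
2B\kappa L\ge\norm\phi_2^2\ge m\,\FF''(w)[\phi,\phi]\ge\frac{m_+m_-}m\ip{\phi,\mu_+-\mu_-}^2\ge\frac{m_+m_-}m\,\frac{L^2}4.\qedhere
\]
\end{proof}

In particular, $m_+\ne m_-$. Assume from now on that $m_+>m_-$, so that $m_+=(2+o(1))\kappa$. For $s\ge0$, set
\[
f(s):=P(\zeta+s),\qquad r(s):=P(\zeta-s),\qquad v(s):=\gamma K(s,-\zeta).
\]
These functions and $g$ are positive and have Gaussian decay. By Lemma~\ref{l.concave}, the left slope of $\log P$ at $\zeta$ is at least $m_+-\kappa-C$. Hence
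\begin{equation}\label{e.rdecay}
r(s)\le me^{-(1-o(1))\kappa s},\qquad s\ge0.
\end{equation}

\subsection{A Wiener--Hopf system}
Note that $g(s)-v(s)=\gamma K(s,\zeta)$. Apply \eqref{e.closed} and \eqref{e.Theta} on the segments from $(0,-\zeta-s)$ to $(s,-\zeta)$ and from $(0,\zeta-s)$ to $(s,\zeta)$. This gives
\begin{equation}\label{e.r}
v(s)=r(s+\ell),\qquad r=g-v+(r\ind_{[0,\ell]})*v.
\end{equation}
On the rays that start at $(0,\zeta+s)$ and at $(s,\zeta)$, we get
\begin{align}
f(s)&=\gamma k_T(s+\zeta)+\int_0^\infty g(u)f(s+u)\,\d u,\label{e.f}\\
g(s)&=\gamma k_T(s-\zeta)+v(s)+\int_0^\infty g(s+u)f(u)\,\d u.\notag
\end{align}
Set $\nu:=\gamma k_T(\cdot-\zeta)+v$ on $\R$. The last two equations say that $(\delta-g)*(\delta-\check f)=\delta-\nu$, or
\begin{equation}\label{e.WH}
(1-\hat g(z))(1-\hat f(-z))=1-\hat\nu(z),\qquad\hat\nu(z)=\gamma e^{z^2T/2-z\zeta}+\hat v(z).
\end{equation}

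Recall that $\gamma=me^{-\kappa^2T/2}$. Fix $\varepsilon>0$ and let $z$ be real. By \eqref{e.rdecay} and \eqref{e.r}, $\hat\nu(z)=o(1)$ for $|z|\le(1-\varepsilon)\kappa$, while $\hat\nu(z)>1$ for $|z|\ge(1+\varepsilon)\kappa$. By convexity, $1-\hat\nu$ has exactly two real zeros. They are simple and equal $\pm(1+o(1))\kappa$. Each factor in \eqref{e.WH} has exactly one real zero, so each factor takes one of these two.

Suppose that $1-\hat g$ takes the negative zero. Then $\hat g(0)$ and $\hat f(0)$ are less than $1$, so $1-\hat g(0)\ge1-\hat\nu(0)\ge\frac12$. Now \eqref{e.f} gives $\sup f\le2\gamma k_T(0)$, which contradicts $f(0)=m_+$. Hence $1-\hat f(-z)$ vanishes at $-\lambda$ and $1-\hat g(z)$ vanishes at $\lambda'$, where $\lambda,\lambda'=(1+o(1))\kappa$. Put $\theta:=\lambda+\lambda'$.

We compare \eqref{e.WH} with the ladder-height factorization for random walks \cite[Chapter XVIII]{Fel71}. Let $\omega_\pm$ be the restrictions of $\sum_{j\ge1}\nu^{*j}/j$ to $\{\pm s>0\}$. In the strip $-\lambda<\Re z<\lambda'$, we have $|\hat\nu|<1$ and $1-\hat\nu=e^{-\hat\omega_+-\hat\omega_-}$. By \eqref{e.perron}, the functions
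\[
(1-\hat g(z))\frac{z+\lambda}{z-\lambda'}e^{\hat\omega_+(z)}\qquad\text{and}\qquad(1-\hat f(-z))\frac{z-\lambda'}{z+\lambda}e^{\hat\omega_-(z)}
\]
are analytic and zero-free on $\{\Re z>-\lambda\}$ and $\{\Re z<\lambda'\}$, respectively. They tend to $1$ at infinity in the closed right and left half-planes, and their product is $1$ in the strip. By Liouville's theorem, both equal $1$.

Define $g_0$ on $[0,\infty)$ by $1-\hat g_0=e^{-\hat\omega_+}=(1-\hat\nu)e^{\hat\omega_-}$. Then
\begin{equation}\label{e.g0}
g_0=\nu+\nu*\chi\ \text{ on }[0,\infty),\qquad\chi:=\sum_{j\ge1}\omega_-^{*j}/j!.
\end{equation}
We have shown that $1-\hat g=(1-\frac\theta{z+\lambda})(1-\hat g_0)$. Since $\hat g$ is entire, $\hat g_0(-\lambda)=1$.

Let a bar denote multiplication by $e^{\lambda s}$, which commutes with convolution. Invert the last Laplace transform, and rewrite \eqref{e.r} and the definition of $\nu$. We obtain
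\begin{gather}
\bar g(s)=\bar g_0(s)+\theta\int_s^\infty\bar g_0(u)\,\d u,\qquad m=\bar g_0(0)+\theta,\label{e.s1}\\
\bar r=\bar g-\bar v+(\bar r\ind_{[0,\ell]})*\bar v,\qquad\bar v(s)=e^{-\lambda\ell}\,\bar r(s+\ell),\label{e.s2}\\
\bar\nu=\beta\,k_T(\cdot-\zeta-\lambda T)+\bar v,\qquad\beta:=\gamma e^{\lambda^2T/2+\lambda\zeta}=1-\int\bar v.\label{e.s3}
\end{gather}
The last equality is $\hat\nu(-\lambda)=1$. The relations $\hat\nu(\lambda')=1$ and $m=\gamma e^\alpha$ become
\begin{equation}\label{e.s4}
\theta=2\lambda+\frac{2\zeta}T+\frac2{T\theta}\log\frac{1-\int e^{-\theta s}\bar v(s)\,\d s}\beta,\qquad
\alpha=\frac{T\lambda^2}2+\lambda\zeta+\log\frac m\beta.
\end{equation}

\subsection{Uniqueness}
The factor $e^{-\lambda\ell}$ in \eqref{e.s2} makes this system contractive. We use the norms
\[
\norm\phi:=\sup_{s\ge0}e^{s/\kappa}|\phi(s)|,\qquad|\phi|_*:=\int_\R e^{-\kappa s}|\phi(s)|\,\d s.
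\]
The first satisfies $\norm{\int_\cdot^\infty\phi}\le\kappa\norm\phi$. It also satisfies $\norm{\phi*\phi_1}\le\norm\phi\norm{\phi_1}_{L^1}$ when $\phi_1$ is supported in $(-\infty,0]$. The second is submultiplicative under convolution and dominates the $L^1$ norm on $(-\infty,0]$.

We start with bounds for one minimizer. Since $|\bar\nu|_*=\hat\nu(\kappa-\lambda)=o(1)$, we have $\norm{\bar\chi}_{L^1}=o(1)$. By \eqref{e.g0} and \eqref{e.s3},
\[
\norm{\bar g_0}\le2\norm{\bar\nu}\le C(1+\norm{\bar v}).
\]
By \eqref{e.rdecay}, $\bar r\le e^{o(\kappa)}$ on $[0,\ell]$. So \eqref{e.s1} and \eqref{e.s2} give $\norm{\bar r}\le C\kappa^2+e^{o(\kappa)}\norm{\bar v}$ and $\norm{\bar v}\le e^{-\lambda\ell}\norm{\bar r}$. These norms are finite by Gaussian decay. Hence
\begin{equation}\label{e.apriori}
\norm{\bar r}\le C\kappa^2,\qquad\norm{\bar v}\le e^{-\kappa\ell/2},\qquad\norm{\bar\nu}+\norm{\bar g_0}\le C,\qquad\beta=1-o(1).
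\end{equation}

Now take two minimizers with the same $\alpha$, both with $m_+>m_-$. Each is tilted by its own $\lambda$. Let $\Delta$ denote the difference between corresponding objects, and set
\[
d:=|\Delta\lambda|+\kappa\norm{\Delta\bar v}.
\]
Using \eqref{e.apriori}, we obtain the following bounds in order.
\begin{enumerate}[leftmargin=26pt,label=(\roman*)]
\item By \eqref{e.s3}, $|\Delta\beta|\le d$. For $\lambda=(1+o(1))\kappa$, the Gaussian $k_T(\cdot-\zeta-\lambda T)$ and its derivative in $\lambda$ are bounded by $C$ in both norms. Hence $\norm{\Delta\bar\nu}+|\Delta\bar\nu|_*\le Cd$.
\item Since $|\bar\nu|_*\le\frac12$ for both minimizers, the series that define $\omega_-$ and $\chi$ give $\norm{\Delta\bar\chi}_{L^1}\le Cd$. By \eqref{e.g0}, $\norm{\Delta\bar g_0}\le Cd$.
\item The last term of the first equation in \eqref{e.s4} changes by at most $o(1)|\Delta\theta|+Cd$. Hence $|\Delta\theta|\le Cd$.
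\item By \eqref{e.s1}, $|\Delta m|\le Cd$ and $\norm{\Delta\bar g}\le C\kappa^2d$.
\item By \eqref{e.s2}, $\norm{\Delta\bar r}\le C\kappa^2d+\ell e^{-\kappa\ell/2}\norm{\Delta\bar r}$. Hence $\norm{\Delta\bar r}\le C\kappa^2d$, and then $\norm{\Delta\bar v}\le C\kappa^2e^{-\kappa\ell/2}d$.
\end{enumerate}
The last bound gives $d\le2|\Delta\lambda|$. Since $\Delta\alpha=0$, the second equation in \eqref{e.s4} gives
\[
(1-o(1))\kappa T\,|\Delta\lambda|\le Cd\le2C|\Delta\lambda|.
\]
For large $\alpha$, this forces $d=0$. The two minimizers then have the same $\lambda$, $r$, $g$, and $\nu$. By \eqref{e.WH} they have the same $f$, and hence the same $P=p(0)$. By Theorem~\ref{t.formula}(c), they coincide. \qed

\end{document}
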